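\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\se}{se}

\title{Dimension and small cuts: the role of standard examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trotter, Walczak and Wang proved that the dimension of a poset exceeds the largest dimension of its blocks by at most $2$. We determine what happens when cut vertices are replaced by cuts of any fixed size $k\geq 2$. Suppose that the cover graph of $P$ has a tree-decomposition of adhesion at most $k$, that each bag together with any four points from each of its branches has dimension at most $d$, and that $P$ has no standard example of order greater than $s$. Then $\dim(P)\leq d^{O_k(s)}$. We construct examples of dimension $d^{\Omega(s)}$, already for $k=2$. The upper bound holds for a much wider kind of decomposition. It shows that dim-boundedness is preserved by gluing along cuts of bounded complexity, and that for bounded cliquewidth, dimension is at most exponential in $s$.
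\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite, and subposets are induced. For basic terminology, including cover graphs, realizers and dimension, we refer to \cite{Tro}. The \emph{standard example} $S_n$ has points $a_1,\dots,a_n,b_1,\dots,b_n$, and its only strict relations are $a_i<b_j$ for $i\neq j$. We write $\se(P)$ for the largest $n\geq2$ such that $P$ contains $S_n$, with $\se(P)=1$ if there is none.

A \emph{tree-decomposition} of a graph consists of a tree $T$ and a set $B_t$ of vertices, called a \emph{bag}, for each node $t$. Each edge must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{adhesion} is the maximum of $|B_t\cap B_{t'}|$ over the edges $tt'$ of $T$. Each component of $T-t$ determines a \emph{branch} at $t$, namely the set of vertices that occur in its bags but not in $B_t$. When the graph is the cover graph of a poset $P$, an \emph{extended bag} is a subposet of $P$ formed by some bag $B_t$ and at most four points from each branch at $t$.

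The blocks of a graph are the bags of a tree-decomposition of adhesion at most $1$. Our main theorem deals with every larger adhesion.

\begin{theorem}\label{thm:main}
For every $k\geq2$, there is a constant $c_k$ such that the following holds for all $d,s\geq2$. If $\se(P)\leq s$ and the cover graph of $P$ has a tree-decomposition of adhesion at most $k$ whose extended bags have dimension at most $d$, then
\[\dim(P)\leq d^{\,c_ks}.\]
This is best possible up to the value of $c_k$: for all sufficiently large $d$ and all $s\geq8$, some poset satisfies the hypothesis with $k=2$ and has dimension at least $d^{\,s/150}$.
\end{theorem}

Section~\ref{sec:background} reviews earlier work and states a more general form of the upper bound, with its consequences. Section~\ref{sec:essentials} collects the facts on dimension that we need. The upper bound is proved in Section~\ref{sec:upper}, the examples are built in Section~\ref{sec:lower}, and Section~\ref{sec:closing} lists some questions left open.

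\section{Background motivation}\label{sec:background}

Our starting point is the following result \cite{TWW}.

\begin{theorem}[Trotter, Walczak and Wang]
If every block of a poset $P$ has dimension at most $d$, then $\dim(P)\leq d+2$, and this is tight for every $d\geq1$.
\end{theorem}

Two classical examples obstruct the obvious extension to cuts of size $2$. The first is the incidence poset of $K_n$. Take one bag consisting of all vertices of $K_n$, and attach a bag $\{u,v,uv\}$ for each edge. The adhesion is $2$, every bag has dimension at most $2$, and there is no $S_4$. Yet the dimension is unbounded \cite{DM}. This is why bags must be extended. The second is Kelly's family \cite{Kel} of planar posets containing large standard examples. Their cover graphs have decompositions of adhesion $2$ along a path, with bags of bounded size. This is why $s$ must appear.

A class of posets is \emph{dim-bounded} if the dimension of its members is bounded by a function of $\se$. Posets with planar cover graphs are dim-bounded, by a theorem of Blake, Hodor, Micek, Seweryn and Trotter \cite{PD1}. The result closest to ours is the following \cite{JMPW}.

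\begin{theorem}[Joret, Micek, Pilipczuk and Walczak]\label{thm:cw}
Posets of bounded cliquewidth are dim-bounded. In particular, so are posets whose cover graphs have bounded treewidth.
\end{theorem}

In that theorem, the pieces of the decomposition have bounded size. We allow pieces of any size and structure. For posets of bounded height, decompositions of bounded adhesion were treated by Walczak \cite{Wal}. For chromatic number, the corresponding closure theorems are due to Chudnovsky, Penev, Scott and Trotignon \cite{CPST} and to Dvo\v r\'ak and Kr\'al' \cite{DK}.

Here is the setting in which we work. A \emph{layout} of $P$ is a rooted tree $T$ together with a node, called the \emph{home} of $x$, for each point $x$ of $P$. Let $P_v$ be the set of points whose home is $v$ or a descendant of $v$. Two points $x,x'\in P_v$ are \emph{$v$-twins} if, for every $z\notin P_v$,
\[x<z\iff x'<z\qquad\text{and}\qquad z<x\iff z<x'.\]
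This is an equivalence relation on $P_v$. Note that $v$-twins are also $u$-twins for every ancestor $u$ of $v$. The layout \emph{has $q$ types} if each node has at most $q$ classes of twins. A \emph{local subposet} at a node $t$ consists of points with home $t$ and at most four points of $P_c$ for each child $c$ of $t$.

\begin{theorem}\label{thm:layout}
Suppose that $P$ has a layout with $q$ types in which every local subposet has dimension at most $d$. If $s\geq2$ and $\se(P)\leq s$, then
\[\dim(P)\leq(64q^4d)^{10^q s}.\]
\end{theorem}

\begin{corollary}
Fix $q$ and a dim-bounded class $\mathcal C$. The posets having a layout with $q$ types whose local subposets all belong to $\mathcal C$ form a dim-bounded class.
\end{corollary}

Bounded cliquewidth is equivalent to bounded NLC-width. An NLC-decomposition with $q$ labels (see \cite{JMPW}) is a layout with $q$ types on a binary tree, with the points at the leaves. Its local subposets have at most eight points. This gives a quantitative form of Theorem~\ref{thm:cw}.

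\begin{corollary}\label{cor:cw}
For posets of bounded cliquewidth, $\dim(P)\leq2^{O(\se(P))}$.
\end{corollary}

The examples of Section~\ref{sec:lower}, with $d$ fixed, show that this is tight even for cover graphs of bounded treewidth.

Theorem~\ref{thm:main} also provides a substitute for blocks at every level of connectivity. A set $X$ of vertices of a graph $G$ is \emph{$k$-unbreakable} if every separation $(V_1,V_2)$ of $G$ with $|V_1\cap V_2|\leq k$ satisfies $\min(|X\cap V_1|,|X\cap V_2|)\leq k$. Every graph has a tree-decomposition of adhesion at most $k$ with $k$-unbreakable bags \cite{CKL}. Applying Theorem~\ref{thm:main} to it gives the following.

\begin{corollary}
Let $k,d,s\geq2$. If $\dim(P)>d^{\,c_ks}$, then either $P$ contains $S_{s+1}$, or some extended bag built on a $k$-unbreakable set of the cover graph has dimension greater than $d$.
\end{corollary}

Two ideas in our proof come from earlier work. The first is to factorize a tree into boundedly many levels. This is the method of Colcombet \cite{Col}, which Bonamy and Pilipczuk \cite{BP} applied to graph coloring and which was applied to dimension in \cite{JMPW}. We need only a simple version, and we prove it directly. The second, also from \cite{JMPW}, is to assemble a standard example from small configurations found along a path of the tree. What gives the sharp exponent here is a coloring by words of varying length, in which each letter is paid for by part of a single standard example.

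\section{Dimension theory essentials}\label{sec:essentials}

For $A,B\subseteq P$, let
\[N(A,B)=\{(x,y)\in A\times B: x\not\leq y\}.\]
We call its members \emph{pairs}. We make it a digraph by placing an arc from $(x,y)$ to $(x',y')$ when $x\leq y'$. There are no loops, and the directed cycles on incomparable pairs are the usual alternating cycles. A set of pairs is \emph{acyclic} if it contains no directed cycle.

\begin{lemma}\label{lem:acyclic}
The dimension of $P$ is the least positive $d$ such that $N(P,P)$ is the union of $d$ acyclic sets.
\end{lemma}

\begin{proof}
For a linear extension $L$, the pairs $(x,y)$ with $y<x$ in $L$ form an acyclic set. The sets obtained in this way from a realizer cover $N(P,P)$. Conversely, a set of incomparable pairs with no alternating cycle is reversed by some linear extension \cite{TM}.
\end{proof}

Two pairs \emph{conflict} if there are arcs between them in both directions. A \emph{clique} is a set of mutually conflicting pairs.

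\begin{lemma}\label{lem:clique}
The points of a clique of size $n\geq3$ induce $S_n$.
\end{lemma}

\begin{proof}
Let the pairs be $(x_i,y_i)$, and let $i,j,l$ be distinct. The relation $x_i\leq x_j$ would give $x_i\leq y_i$. Each of $y_i\leq y_j$ and $y_i\leq x_i$ would give $x_j\leq y_j$. Finally, $y_j\leq x_i$ would give $x_l\leq y_l$. So none of these relations holds.
\end{proof}

For $\pi\in N(A,B)$, let $\omega_{A,B}(\pi)$ be the size of a largest clique in $N(A,B)$ containing $\pi$. For a positive integer $\beta$, we say that $(A,B)$ is \emph{$\beta$-good} if, for every $n\geq1$, the set
\[\{\pi\in N(A,B):\omega_{A,B}(\pi)\leq n\}\]
is the union of at most $\beta^n$ acyclic sets. By the two lemmas:
\begin{enumerate}
\item if $\dim(A\cup B)\leq d$, then $(A,B)$ is $d$-good;
\item if $(P,P)$ is $\beta$-good, $s\geq2$ and $\se(P)\leq s$, then $\dim(P)\leq\beta^s$.
\end{enumerate}

\section{Proof of the upper bound}\label{sec:upper}

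We first derive the upper bound in Theorem~\ref{thm:main} from Theorem~\ref{thm:layout}. Root the tree-decomposition, and let the home of $x$ be the highest node whose bag contains $x$. For a child $c$ of a node $t$, the set $P_c$ is a branch at $t$. Hence every local subposet is contained in an extended bag.

Every edge of the cover graph leaving $P_c$ ends in $S=B_c\cap B_t$. Thus, for $x\in P_c$ and $z\notin P_c$, we have $x<z$ if and only if $x<u\leq z$ for some $u\in S$, and the dual statement holds too. The twin class of $x$ is therefore determined by its relations to the points of $S$. So the layout has $3^k$ types, and since $d\geq2$, Theorem~\ref{thm:layout} gives the required bound.

For the rest of the section, fix a layout as in Theorem~\ref{thm:layout}. We may delete all nodes $v$ with $P_v=\emptyset$.

A \emph{region} is a set $R$ of nodes inducing a subtree of $T$, and its \emph{top} is its highest node. Let $p$ be the top of $R$. A \emph{sample} for $R$ is a couple $(A,B)$ of subsets of $P_p$ such that
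\[|A\cap P_c|\leq2\quad\text{and}\quad|B\cap P_c|\leq2\]
for every node $c\notin R$ whose parent is in $R$. A region is \emph{$\beta$-good} if all its samples are. By hypothesis, every one-node region is $d$-good. Also, $(P,P)$ is a sample for the whole tree.

When a region is partitioned into smaller regions, their tops form a rooted tree under the ancestor relation. We call it the \emph{tree of tops}.

\begin{lemma}\label{lem:merge}
Let a region $R$ with top $p$ be partitioned into $\beta$-good regions. Suppose that whenever $g$ is a child of $c$ in the tree of tops, any two $p$-twins in $P_g$ are $c$-twins. Then $R$ is $(8q^2\beta)^{10}$-good.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:layout}, assuming Lemma~\ref{lem:merge}]
For a descendant $v$ of $p$, let $\rho(v,p)$ be the number of classes of $p$-twins meeting $P_v$. This number lies between $1$ and $q$, and it cannot increase when $v$ moves down or $p$ moves up. Call a region with top $p$ \emph{$r$-rich} if $\rho(v,p)\geq r$ for each of its nodes $v\neq p$.

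Set $\beta_{q+1}=d$ and $\beta_r=(8q^2\beta_{r+1})^{10}$. We show by downward induction on $r$ that $r$-rich regions are $\beta_r$-good. For $r=q+1$, such a region has only one node.

Let $r\leq q$, and let $R$ be $r$-rich with top $p$. Partition $R$ from the top down. Whenever $c$ is a highest node of $R$ not yet used, form a part from $c$ and all its descendants $v\in R$ with $\rho(v,c)\geq r+1$. Each part is an $(r+1)$-rich region, so it is $\beta_{r+1}$-good. If $g$ is a child of $c$ in the tree of tops, then
\[r\leq\rho(g,p)\leq\rho(g,c)\leq r.\]
The partition of $P_g$ into $c$-twins refines its partition into $p$-twins, and both have $r$ classes, so they coincide. By Lemma~\ref{lem:merge}, $R$ is $\beta_r$-good.

The whole tree is $1$-rich, and
\[\beta_1=(8q^2)^{10+10^2+\dots+10^q}\,d^{10^q}\leq(64q^4d)^{10^q}.\qedhere\]
\end{proof}

It remains to prove Lemma~\ref{lem:merge}. From now on, the words \emph{node}, \emph{child}, \emph{parent} and \emph{depth} refer to the tree of tops.

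Take a sample for $R$, and split each of its two sets into classes of $p$-twins. This produces at most $q^2$ smaller samples, and the value of $\omega$ does not increase when we pass to one of them. Let $(A,B)$ be one of these smaller samples, and write $\omega=\omega_{A,B}$. We will color $N(A,B)$ so that all color classes are acyclic and, for each $n$, the pairs with $\omega\leq n$ receive at most $4(8q^2\beta)^{9n}$ colors. This suffices, because $4q^2\leq(8q^2\beta)^n$.

The hypothesis of the lemma now takes the following form.

\medskip
\noindent\textbf{Twin Property.} \emph{If $g$ is a child of $c$, then any two points of $A\cap P_g$ are $c$-twins, and so are any two points of $B\cap P_g$.}
\medskip

A pair is \emph{inside} a node $v$ if both its points lie in $P_v$. The deepest such node is the \emph{seat} of the pair.

We begin with colorings at a single node $t$. For each child $c$ of $t$, number the classes of $c$-twins with distinct integers from $\{1,\dots,q\}$. For $x\in P_t$, let $\tau_t(x)$ be the number of its class if $x\in P_c$ for a child $c$, and let $\tau_t(x)=1$ otherwise. Given $a,b\in\{1,\dots,q\}$, put
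\[A^a=\{x\in A\cap P_t:\tau_t(x)=a\},\qquad B^b=\{y\in B\cap P_t:\tau_t(y)=b\}.\]
For each child $c$, make the following choices whenever the relevant sets are nonempty:
\begin{enumerate}
\item points $x_c\in A^a\cap P_c$ and $y_c\in B^b\cap P_c$, with $x_c\leq y_c$ if this is possible;
\item a pair $\delta_c\in N(A^a\cap P_c,\,B^b\cap P_c)$.
\end{enumerate}
Let $A'$ consist of the points $x_c$, the first points of the pairs $\delta_c$, and all points of $A^a$ that lie in no $P_c$. Define $B'$ in the dual way. Then $(A',B')$ is a sample for the part with top $t$, so it is $\beta$-good. We may therefore give each pair $\sigma\in N(A',B')$ a \emph{local color} $(j,i)$, where $j=\omega_{A',B'}(\sigma)$ and $1\leq i\leq\beta^j$, so that all local color classes are acyclic. We fix these choices for every $t$, $a$ and $b$.

Now let $\pi=(x,y)\in N(A,B)$ be inside $t$, and set $a=\tau_t(x)$ and $b=\tau_t(y)$. We define the \emph{image} of $\pi$ in the corresponding set $N(A',B')$. If $\pi$ is inside a child $c$, its image is $\delta_c$. Otherwise, we replace $x$ by $x_c$ if $x\in P_c$ for a child $c$, and we replace $y$ by $y_{c'}$ if $y\in P_{c'}$ for a child $c'$. The result is again a pair, because points have been replaced by twins.

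The \emph{signature} of $\pi$ at $t$ is $(a,b,j,i)$, where $(j,i)$ is the local color of the image. We call $j$ the \emph{size} of the signature.

\begin{claim}\label{cl:size}
Suppose that the signature of $\pi$ at $t$ has size $j$.
\begin{enumerate}
\item If $\pi$ is inside a child $c$, then $\pi$ forms a clique with $j-1$ pairs of $N(A,B)$ whose points all lie in $P_t-P_c$.
\item If $t$ is the seat of $\pi$, then $j\leq\omega(\pi)+2$.
\end{enumerate}
\end{claim}

\begin{proof}
Take a clique of size $j$ in $N(A',B')$ containing the image $(\bar x,\bar y)$ of $\pi=(x,y)$. Every other member $(u,v)$ of this clique satisfies $\bar x\leq v$, $u\leq\bar y$ and $u\not\leq v$.

For (1), we have $(\bar x,\bar y)=\delta_c$. If exactly one of $u,v$ lay in $P_c$, it would be a $c$-twin of the corresponding point of $\delta_c$, and we would get $u\leq v$. If both lay in $P_c$, then $u\neq\bar x$ and $v\neq\bar y$ would force $(u,v)=(x_c,y_c)$. But $u\leq\bar y$, so $x_c$ and $y_c$ were chosen with $x_c\leq y_c$, a contradiction. Hence $u,v\notin P_c$. As $x$ and $y$ are $c$-twins of $\bar x$ and $\bar y$, the pair $(u,v)$ conflicts with $\pi$.

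For (2), we have $x\leq v$ unless $x$ and $v$ lie in the same set $P_c$. Suppose that they do. Then $u\notin P_c$, since otherwise $u\leq\bar y$ would imply $\bar x\leq\bar y$. There cannot be a second member $(u',v')$ with $v'\in P_c$, since $u\leq v'$ would imply $u\leq v$. Thus $x\leq v$ fails for at most one member. Dually, $u\leq y$ fails for at most one member. All the remaining members conflict with $\pi$.
\end{proof}

A pair may be inside arbitrarily many nodes, so we can keep only some of its signatures. We say that $\pi$ has a \emph{record} at $t$ if both of the following hold:
\begin{enumerate}
\item $\pi$ is inside a great-grandchild of $t$;
\item $\pi$ conflicts with a pair of $N(A,B)$ whose points both lie in $P_t-P_g$, where $g$ is the grandchild of $t$ with $\pi$ inside it.
\end{enumerate}
By the Twin Property, two pairs inside the same great-grandchild of $t$ have the same signature at $t$, and either both or neither have a record at $t$.

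The \emph{color} of $\pi$ consists of:
\begin{enumerate}
\item the depth of its seat modulo $4$;
\item the list of its signatures at its seat, the parent of its seat and the grandparent of its seat, as far as these nodes exist;
\item three words $W_0,W_1,W_2$, where $W_e$ lists, from the top down, the signatures of $\pi$ at the nodes of depth congruent to $e$ modulo $3$ at which $\pi$ has a record.
\end{enumerate}

\begin{claim}
The pairs $\pi$ with $\omega(\pi)\leq n$ receive at most $4(8q^2\beta)^{9n}$ colors.
\end{claim}

\begin{proof}
Consider one of the three words of such a pair $\pi$. Suppose that it contains a record at $t$, with signature of size $j$. Let $g$ and $h$ be the grandchild and great-grandchild of $t$ with $\pi$ inside them. There is a set $Z_t$ of $\max(1,j-1)\geq j/2$ pairs, with all points in $P_t-P_g$, that forms a clique with $\pi$. This follows from the definition of a record if $j=1$, and from Claim~\ref{cl:size}(1) otherwise.

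By the Twin Property, the members of $Z_t$ conflict with every pair of $N(A,B)$ inside $h$. Any later record in the same word is at a node $t'$ at least three levels below $t$, so all members of $Z_{t'}$ are inside $h$. Consequently, $\pi$ and all the sets $Z_t$ for this word together form one clique. The sizes of the signatures in the word thus sum to at most $2(n-1)$.

By Claim~\ref{cl:size}, the signatures in the second part of the color have total size at most $(n+2)+n+n$. So all signatures in the color have total size at most $9n$.

There are $2^{9n}$ sequences of positive integers with sum at most $9n$. For an entry of size $j$, there are at most $q^2\beta^j$ signatures and four lists to which it may belong, giving at most $(4q^2\beta)^j$ choices. The depth of the seat modulo $4$ contributes the remaining factor $4$.
\end{proof}

\begin{claim}
Every color class is acyclic.
\end{claim}

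\begin{proof}
Suppose not, and let $\pi_i=(x_i,y_i)$, for $i\in\mathbb Z_m$, be a shortest monochromatic directed cycle. Then $m\geq2$, and minimality gives
\begin{equation}\label{eq:strict}
x_i\leq y_j\quad\text{if and only if}\quad j=i+1.
\end{equation}
Let $t$ be the deepest node with all the $\pi_i$ inside it, and let $\ell$ be its depth. At nodes of depth at most $\ell-3$, all the $\pi_i$ have the same records and the same signatures. So each of their three words starts with a common part coming from these nodes.

Let $v_i$ be the deepest node $v$ with $x_{i-1},x_i,y_i,y_{i+1}\in P_v$. Its depth is at least $\ell$. We first show:
\begin{equation}\label{eq:record}
\text{if $\pi_i$ is inside a great-grandchild of $v_i$, then $\pi_i$ has a record at $v_i$.}
\end{equation}
Let $c$ and $g$ be the child and grandchild of $v_i$ with $\pi_i$ inside them. At least one of $x_{i-1},y_{i+1}$ is outside $P_c$, and by duality we may suppose that $x_{i-1}\notin P_c$. If $y_{i+1}\in P_g$, then $y_i$ and $y_{i+1}$ are $c$-twins, so $x_{i-1}\leq y_{i+1}$, contrary to \eqref{eq:strict}. Hence both points lie in $P_{v_i}-P_g$. By \eqref{eq:strict}, $(x_{i-1},y_{i+1})$ is a pair that conflicts with $\pi_i$. This proves \eqref{eq:record}.

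\medskip
\noindent\emph{Case 1: no $\pi_i$ has seat $t$.}
The cycle splits into at least two maximal runs of consecutive pairs, each run being inside one child of $t$. Call the first and last pairs of each run its \emph{ends}. For every end $\pi_i$, we have $v_i=t$.

Look at the word whose index is congruent to $\ell$ modulo $3$. If the seat of an end has depth at least $\ell+3$, then by \eqref{eq:record}, its word continues after the common part with its signature at $t$. If the seat has depth $\ell+1$ or $\ell+2$, its word is just the common part. Since the words agree, all ends are of the same kind. In the first situation, they all have the same signature at $t$. In the second, their seats have the same depth by the first part of the color, so their signatures at $t$ agree by the second part.

Let $\pi_i,\dots,\pi_j$ be a run inside $c$. Since $\tau_t(y_i)=\tau_t(y_j)$, the points $y_i$ and $y_j$ are $c$-twins. As $x_{i-1}\notin P_c$, we get $x_{i-1}\leq y_j$, and so $j=i$ by \eqref{eq:strict}.

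Thus every run is a single pair, all pairs have the same signature at $t$, and consecutive pairs are inside different children. Replacing points by twins preserves the arcs between them. Their images therefore form a closed directed walk in one local color class, which is impossible.

\medskip
\noindent\emph{Case 2: some $\pi_i$ has seat $t$.}
Call the pairs of the cycle with seat $t$ \emph{high} and the others \emph{low}. The high pairs have a common signature $(a,b,\cdot,\cdot)$ at $t$. A high pair has no record at depth $\ell-2$ or more, so its three words are exactly the common parts. Hence no pair of the cycle has a record at depth $\ell-2$ or more.

The seat of a low pair $\pi_i$ has depth at least $\ell+4$, by the first part of the color. By \eqref{eq:record}, $v_i$ is at most two levels above that seat, so it has depth at least $\ell+2$. Thus $x_{i-1},x_i,y_i,y_{i+1}$ all lie in $P_g$ for one grandchild $g$ of $t$.

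Let $\pi=(x,y)$ be high, and let $\pi'=(x',y')$ be the next high pair around the cycle. We show that there is an arc from the image of $\pi$ to the image of $\pi'$.

Suppose first that no low pair lies between them, so that $x\leq y'$. If $x$ and $y'$ do not lie in a common set $P_c$ with $c$ a child of $t$, then replacing them by twins preserves this relation. If they do, then $x_c$ and $y_c$ were chosen with $x_c\leq y_c$, which is the required arc.

Now suppose that low pairs lie between them. By the observation above, $x$, $y'$ and all points of these low pairs lie in a single set $P_g$, where $g$ is a grandchild of $t$. Let $c$ be the parent of $g$, and let $y''$ be the second point of the first of these low pairs. Then $x\leq y''$. By the Twin Property, $y''$ is a $c$-twin of $y'$, so $y''\in B^b\cap P_c$. Again $x_c\leq y_c$, which is the required arc.

The images of the high pairs thus form a closed directed walk in one local color class, a contradiction.
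\end{proof}

This completes the proof of Lemma~\ref{lem:merge}, and with it the proofs of Theorem~\ref{thm:layout} and of the upper bound in Theorem~\ref{thm:main}.

\section{Proof that the upper bound is best possible}\label{sec:lower}

We need a digraph that has no short cycles and no large acyclic set. It is supplied by the familiar deletion argument of Erd\H os \cite{Erd}.

\begin{lemma}\label{lem:digraph}
For every sufficiently large $n$, there is a digraph $\Gamma$ with $m\leq n$ vertices such that:
\begin{enumerate}
\item $\Gamma$ has no loops, no two opposite arcs, and no $4$-cycle in its underlying graph;
\item every set of vertices inducing no directed cycle has size at most $mn^{-1/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $n$ vertices, choose each possible non-loop arc independently with probability $p=n^{-4/5}$. The expected number of pairs of opposite arcs and underlying $4$-cycles is $O((np)^4)=o(n)$.

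Let $a=\lceil4p^{-1}\ln n\rceil+1$. A set inducing no directed cycle can be ordered with no backward arc. So the probability that such a set of size $a$ exists is at most
\[n^a(1-p)^{a(a-1)/2}\leq n^{-a}.\]
Choose a digraph with no such set and with at most $n/2$ of the forbidden configurations, and delete one vertex from each configuration. Then $m\geq n/2$, and $a\leq n^{9/10}/2\leq mn^{-1/10}$ for large $n$.
\end{proof}

Let $d$ be large and let $s\geq8$. Set $n=\lfloor d/6\rfloor-1$ and $h=\lfloor(s-3)/5\rfloor$, so that $n\geq d^{4/5}$ and $h\geq s/12$. Take $\Gamma$ from Lemma~\ref{lem:digraph}, and regard its vertices as letters.

The poset $P$ has two points $u_w$ and $v_w$ for each word $w$ of length at most $h$. Its order is generated by the following relations, where $|w|<h$ and $c,c'$ are letters:
\[u_{wc}<u_w,\qquad v_w<v_{wc},\qquad u_{wc}<v_{wc'}\ \text{ when } c\to c'\text{ in }\Gamma.\]
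No $v$-point is below a $u$-point. We have $u_w<v_z$ if and only if $w$ and $z$ differ in some position and, at the first such position, $\Gamma$ has an arc from the letter of $w$ to the letter of $z$.

For each word $w$ with $|w|<h$, take the bag consisting of $u_w$, $v_w$ and all the points $u_{wc},v_{wc}$. Arrange these bags along the tree of words. Every cover relation is among the generating relations, so this is a tree-decomposition of the cover graph, and its adhesion is at most $2$. A bag has $2m+2$ points and at most $m+1$ branches. An extended bag therefore has at most $6m+6\leq d$ points, so its dimension is at most $d$.

\begin{claim}
$\dim(P)\geq d^{\,s/150}$.
\end{claim}

\begin{proof}
Consider the $m^h$ pairs $(u_w,v_w)$ with $|w|=h$, and take an acyclic set of them. Fix a prefix of length less than $h$. The letters that follow this prefix in the words of our set induce no directed cycle in $\Gamma$, since such a cycle would lift to a directed cycle of pairs. So there are at most $mn^{-1/10}$ such letters, and the set has at most $(mn^{-1/10})^h$ members. By Lemma~\ref{lem:acyclic},
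\[\dim(P)\geq n^{h/10}\geq d^{\,s/150}.\qedhere\]
\end{proof}

\begin{claim}
$\se(P)\leq5h+3\leq s$.
\end{claim}

\begin{proof}
The $v$-points below any given point form a chain. In a standard example of order at least $3$, any two minimal elements have a common upper bound, so at most one of them is a $v$-point. Dually, at most one maximal element is a $u$-point. It thus suffices to show that a clique of pairs of the form $(u_{w_i},v_{z_i})$ has at most $5h+1$ members.

We prove by induction on $j$ that such a clique has at most $5j+1$ members if all its words share a prefix $w$ of length $h-j$. For $j=0$, only one pair is available.

Let $j\geq1$, and suppose that the clique has at least two members. Then none of its words equals $w$. Let $p_i$ and $q_i$ be the letters following $w$ in $w_i$ and $z_i$. For $i\neq l$, either $p_i=q_l$ or $p_i\to q_l$. On the other hand, there is no arc from $p_i$ to $q_i$.

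The members with $p_i=q_i$ all use the same letter, because $\Gamma$ has no opposite arcs. By induction, there are at most $5(j-1)+1$ of them.

Among the members with $p_i\neq q_i$, the letters $p_i$ are distinct. Indeed, $p_l=p_i$ with $l\neq i$ would give $p_i=q_i$ or $p_i\to q_i$. Likewise, the letters $q_i$ are distinct. Suppose that there are six such members, numbered $1,\dots,6$. At least two of $q_3,\dots,q_6$ differ from both $p_1$ and $p_2$. These two letters form an underlying $4$-cycle with $p_1$ and $p_2$, a contradiction. So there are at most five such members, and the induction is complete.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}.

\section{Closing comments}\label{sec:closing}

It is asked in \cite{JMPW,PD2} whether posets whose cover graphs exclude a fixed minor are dim-bounded. We do not settle this. The structure theorem of Robertson and Seymour decomposes such a graph, with bounded adhesion, into pieces that nearly embed in a surface. Theorem~\ref{thm:main} handles the gluing of the pieces, but it gives no bound for their extended bags.

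The constant $c_k$ produced by our proof is doubly exponential in $k$, while our examples use only $k=2$. We do not know the correct dependence on $k$.

Finally, the examples of Section~\ref{sec:lower} are obtained by repeated substitution of a random digraph. It would be interesting to know which restrictions on the tree, or on the pieces, make the bound in Theorem~\ref{thm:main} polynomial in both $d$ and $s$.

\end{document}
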